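\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Wedge}{{\textstyle\bigwedge^2}}

\title{Equations of Gorenstein toric varieties in codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bresinsky showed that a Gorenstein monomial curve of codimension three is defined by at most five equations. The corresponding boundedness question in codimension four goes back to the 1970s. In this paper we answer it for toric varieties of every dimension, normal or not: over any field and in any number of variables, a Gorenstein toric or lattice ideal of codimension four has at most $40$ minimal generators. The proof rests on the fact that the exterior square of a codimension four Gorenstein ideal is a Cohen--Macaulay module when $2$ is invertible.
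\end{abstract}

\section{Introduction}

\subsection*{Toric ideals in low codimension}
The number of equations of a Gorenstein variety is not controlled by its codimension. Every odd number from three onwards occurs in codimension three, by the theorem of Buchsbaum and Eisenbud \cite{BE}. The structure theory in codimension four \cite{Reid} also allows arbitrarily many equations. For varieties parametrised by monomials, however, the examples suggest that the Gorenstein condition is far more restrictive.

Let $k$ be a field and $S=k[x_1,\dots,x_n]$. For $u\in\ZZ^n$ write $u=u^+-u^-$, where $u^+,u^-\in\NN^n$ have disjoint supports, and set $f_u=x^{u^+}-x^{u^-}$.

\begin{definition}
A subgroup $L\subset\ZZ^n$ is a positive lattice if $L\cap\NN^n=\{0\}$. Its lattice ideal is $I_L=(f_u : u\in L)$, and $I_L$ is called toric if $\ZZ^n/L$ is torsion free. We say that $u_1,\dots,u_\mu\in L$ is a minimal Markov basis if $f_{u_1},\dots,f_{u_\mu}$ minimally generate $I_L$.
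\end{definition}

The codimension of $I_L$ is the rank of $L$ (see \cite{ES}). Positivity means that $I_L$ is homogeneous for some positive weights on the variables, so $\mu$ does not depend on the choice of basis. The ideals of affine monomial curves are toric, as are the homogeneous ideals of projective toric varieties. We never assume normality.

\subsection*{Attempts to bound the number of equations}
Herzog \cite{Herzog} proved that a monomial curve in $\mathbb A^3$ needs at most three equations. The same bound holds for all Cohen--Macaulay lattice ideals of codimension two, by work of Peeva and Sturmfels \cite{PS}. In $\mathbb A^4$, Bresinsky found monomial curves with arbitrarily many equations \cite{Br1}, and proved that the Gorenstein ones have either three or five \cite{Br2}.

This raises the question of whether the Gorenstein condition gives a bound in codimension four. Bresinsky \cite{Br3} obtained the bound $13$ for Gorenstein curves $(t^{n_1},\dots,t^{n_5})$ under the extra assumption $n_1+n_2=n_3+n_4$. The question for arbitrary Gorenstein monomial curves in $\mathbb A^5$ is discussed as an open problem in the surveys \cite{MS} and \cite{Stamate}. These curves are the case $n=5$ of the problem for toric ideals of codimension four. We treat that problem with no restriction on $n$.

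\subsection*{The results of this paper}
Our main theorem gives a bound which is independent of the number of variables, the degree and the field. It comes from a restriction on each pair of equations.

\begin{theorem}\label{main}
Let $k$ be any field and let $L\subset\ZZ^n$ be a positive lattice of rank four such that $S/I_L$ is Gorenstein. Let $u_1,\dots,u_\mu$ be a minimal Markov basis. Then
\begin{enumerate}[\normalfont(i)]
\item For $i\ne j$ the vectors $u_i,u_j$ are linearly independent, and every element of $L\cap(\QQ u_i+\QQ u_j)$ is congruent to $0$ or to $\frac12(u_i+u_j)$ modulo $\ZZ u_i+\ZZ u_j$.
\item The number of minimal generators of $I_L$ satisfies $\mu\le 40$.
\end{enumerate}
\end{theorem}

The total Betti numbers of $S/I_L$ are $1,\mu,2\mu-2,\mu,1$, so only finitely many such sequences occur. We do not claim that $40$ is optimal. The example in \S\ref{thirteen} shows that the best constant is at least $13$. We make no claim about codimension five or more.

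The same method applies to Cohen--Macaulay ideals of codimension three. The curves of \cite{Br1} show that some further hypothesis is needed here, and a condition in codimension one turns out to be enough.

\begin{theorem}\label{second}
Let $k$ have characteristic zero and let $L\subset\ZZ^n$ be a positive lattice of rank three. Suppose that $S/I_L$ is Cohen--Macaulay and that its localisations at primes of height at most one are Gorenstein. Then $I_L$ has at most $13$ minimal generators.
\end{theorem}

\subsection*{How we prove our results}
Let $F$ be the minimal free resolution of a codimension four Gorenstein quotient $S/I$. Its symmetric square is a complex of length eight. In section \ref{sec2} we cancel one copy of $F$ from each end of this complex. What remains is a resolution of $\Wedge I$ of length four, so $\Wedge I$ has no embedded primes.

For a lattice ideal, this means that identities in $\Wedge I_L$ can be checked on the torus. There $f_u\wedge f_v$ is determined, up to a monomial, by the bivector $u\wedge v$. In section \ref{sec3} we deduce that the parallelogram spanned by two elements of a minimal Markov basis contains no smaller lattice parallelogram. Section \ref{sec4} finishes the proofs by counting points modulo $3$, and section \ref{sec5} gives two examples.

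Several ingredients are classical. The comparison map $\Sym^2F\to F$ is the one used by Buchsbaum and Eisenbud \cite{BE} to construct products on resolutions. Complexes for exterior powers of modules were studied by Weyman \cite{Weyman}, and the two eigenspaces of $F\otimes F$ were used by Walker \cite{Walker} to bound Betti numbers from below. The final count is modelled on Minkowski's argument modulo $2$ for the facets of a lattice tile.

\section{Exterior squares of ideals}\label{sec2}
In this section $S$ denotes a regular local ring in which $2$ is invertible, $I$ is a proper ideal, and $R=S/I$. We use the acyclicity lemma of Peskine and Szpiro \cite{PSz} in the following form.

\begin{lemma}\label{acyclic}
Let $0\to E_{a+\ell}\to\dots\to E_a\to 0$ be a complex of finitely generated free $S$-modules. Suppose that $H_i(E)_{\mathfrak p}=0$ for all $i>a$ and all primes $\mathfrak p$ of height less than $\ell$. Then $H_i(E)=0$ for all $i>a$.
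\end{lemma}

We also need an elementary observation.

\begin{lemma}\label{killed}
The module $\Wedge I$ is annihilated by $I$.
\end{lemma}
\begin{proof}
For $f,g,h\in I$, the element $t(f,g,h)=f\cdot(g\wedge h)=(fg)\wedge h$ is symmetric in the first two arguments and skew in the last two. Hence
\begin{align*}
t(f,g,h)&=-t(f,h,g)=-t(h,f,g)=t(h,g,f)\\
&=t(g,h,f)=-t(g,f,h)=-t(f,g,h),
\end{align*}
and so $t(f,g,h)=0$.
\end{proof}

\subsection{The symmetric square of a resolution}
Let $F$ be the minimal free resolution of $R$, with $F_0=S$. An endomorphism of $F$ acts on $H_0(F)=R$ as multiplication by an element of $R$. By minimality, it is an automorphism if and only if this element is a unit.

The complex $F\otimes F$ has the involution
\[
\sigma(a\otimes b)=(-1)^{|a||b|}\,b\otimes a .
\]
Let $C=\Sym^2F$ be the quotient by the image of $1-\sigma$, and write $ab$ for the class of $a\otimes b$. Since $2$ is invertible, $C$ is isomorphic to the $+1$ eigenspace of $\sigma$, which is a direct summand of $F\otimes F$. Thus $C$ is a complex of free modules, and
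\[
T_i:=H_i(C)
\]
is the $+1$ eigenspace of the natural involution on $\Tor_i^S(R,R)$. In particular $T_i$ does not depend on the choice of free resolution, commutes with localisation, and is supported on $V(I)$.

The chain map $\iota\colon F\to C$ given by $a\mapsto a\cdot1$ is a split injection in each degree. Let $D=C/\iota(F)$. If $F$ has length at most four, then $D$ is concentrated in degrees $2$ to $8$, with terms
\begin{equation}\label{terms}
\begin{aligned}
D_2&=\Wedge F_1, & D_3&=F_1\otimes F_2,\\
D_4&=(F_1\otimes F_3)\oplus\Sym^2F_2, & D_5&=(F_1\otimes F_4)\oplus(F_2\otimes F_3),\\
D_6&=(F_2\otimes F_4)\oplus\Wedge F_3, & D_7&=F_3\otimes F_4,\\
D_8&=\Sym^2F_4 .
\end{aligned}
\end{equation}

\begin{lemma}\label{split}
There is an isomorphism of complexes $C\cong F\oplus D$. Consequently $H_i(D)=T_i$ for $i>0$. Moreover $H_2(D)\cong\Wedge I$.
\end{lemma}
\begin{proof}
The complex $C$ consists of free modules and has $H_0(C)=R$. By the comparison theorem there is a chain map $\pi\colon C\to F$ inducing the identity of $R$. Then $\pi\iota$ is an automorphism of $F$, which gives the splitting.

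For $a\in F_1$ and $b\in F_2$ we have $d(ab)=(da)b-a(db)$, and the first term lies in $\iota(F)$. The differential $D_3\to D_2$ is therefore $a\otimes b\mapsto -a\wedge db$. Its cokernel is the exterior square of $\operatorname{coker}(F_2\to F_1)=I$.
\end{proof}

\subsection{Codimension four}
We now use duality to cancel a second copy of $F$. Write $F[4]$ for the complex $F$ placed in degrees $4$ to $8$.

\begin{proposition}\label{four}
Suppose that $I$ has codimension four and $R$ is Gorenstein. Then $\pd_S\Wedge I\le4$. In particular, every associated prime of $\Wedge I$ is a minimal prime of $I$.
\end{proposition}
\begin{proof}
Write $(-)^*=\Hom_S(-,S)$. As $R$ is Gorenstein of codimension four, $F_4$ has rank one and $F^*[4]\cong F$. Duality of bounded complexes of finitely generated free modules is compatible with tensor products and with $\sigma$. A shift by an even number changes none of the signs in $\sigma$. It follows that $C^*[8]\cong C$. Dualising Lemma \ref{split} then gives
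\[
C\cong F^*[8]\oplus D^*[8]\cong F[4]\oplus D^*[8].
\]
Choose chain maps $j\colon F[4]\to C$ and $r\colon C\to F[4]$ with $rj=1$.

Let $\varepsilon_F$ and $\varepsilon_D$ be the projectors of the first decomposition $C\cong F\oplus D$, so that
\[
1=r\varepsilon_Fj+r\varepsilon_Dj .
\]
The first summand factors through $F$, so it vanishes in degree $8$. It is therefore not an automorphism of $F[4]$, and acts on $H_4(F[4])=R$ by a nonunit. Since $R$ is local, the second summand acts by a unit and is an automorphism. Hence $F[4]$ is a direct summand of $D$, say
\[
D\cong F[4]\oplus E .
\]

By \eqref{terms}, the ranks of $D_7$ and $D_8$ equal those of $F_3$ and $F_4$, so $E_7=E_8=0$. Thus $E$ is a complex of free modules
\[
0\to E_6\to E_5\to E_4\to E_3\to E_2\to0
\]
with $H_2(E)=H_2(D)=\Wedge I$. Its homology is supported on $V(I)$, so it vanishes at all primes of height less than four. By Lemma \ref{acyclic}, $E$ is a free resolution of $\Wedge I$.

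By the Auslander--Buchsbaum formula, an associated prime of $\Wedge I$ has height at most four. It contains $I$ by Lemma \ref{killed}, so it is minimal over $I$.
\end{proof}

\subsection{Codimension three}
Here $F_4=0$, and the complex $D$ is already short enough.

\begin{proposition}\label{three}
Suppose that $I$ has codimension three, that $R$ is Cohen--Macaulay, and that the localisations of $R$ at primes of height at most one are Gorenstein. Then every associated prime of $\Wedge I$ is a minimal prime of $I$.
\end{proposition}
\begin{proof}
Suppose first that $R$ is Gorenstein. Then $\Wedge F_3=0$, so $D$ is concentrated in degrees $2$ to $5$. It is exact at primes of height less than three. Lemma \ref{acyclic} gives $T_i=0$ for $i>2$, and $\pd_S\Wedge I\le3$.

In general $D$ is concentrated in degrees $2$ to $6$. Applying the Gorenstein case to the localisations of $R$ at its minimal primes, we see that for $i>2$ the module $T_i$ vanishes at every prime of $S$ of height less than four. Lemma \ref{acyclic} now gives $\pd_S\Wedge I\le4$.

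An associated prime $\mathfrak p$ of $\Wedge I$ therefore contains $I$ and has height at most four. Then $R_{\mathfrak p}$ is Gorenstein by hypothesis, so $(\Wedge I)_{\mathfrak p}$ has projective dimension at most three. Hence $\mathfrak p$ has height three.
\end{proof}

\section{Parallelograms in the lattice}\label{sec3}
We return to the polynomial ring $S=k[x_1,\dots,x_n]$, and put $\mm=(x_1,\dots,x_n)$. Let $L$ be a positive lattice and $I=I_L$.

\subsection{Markov bases}\label{markov}
Given $u_1,\dots,u_\mu\in L$, consider the graph on $\NN^n$ in which two points are joined when they differ by some $\pm u_i$. The connected components of this graph index a $k$-basis of $S/(f_{u_1},\dots,f_{u_\mu})$. So these binomials generate $I$ if and only if any two points of $\NN^n$ which are congruent modulo $L$ are joined by a path (compare \cite{DS}). We record three standard consequences of this description.
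\begin{enumerate}[(a)]
\item The property of being a minimal Markov basis does not depend on $k$.
\item If $u_1,\dots,u_\mu$ is a minimal Markov basis and $p\in L$, then a path from $p^-$ to $p^+$ expresses $f_p$ as a sum of terms $\pm x^af_{u_i}$. So the class of $f_p$ in $I/\mm I$ has \emph{integer} coordinates in the basis $f_{u_1},\dots,f_{u_\mu}$.
\item The ring $S/I$ is the semigroup algebra $k[\Gamma]$, where $\Gamma$ is the image of $\NN^n$ in the group $\ZZ^n/L$. Hence every monomial is a nonzerodivisor on $S/I$.
\end{enumerate}

For the rest of this section we assume that
\begin{equation}\label{hyp}
\operatorname{char}k=0\quad\text{and every associated prime of $\Wedge I$ is minimal over $I$.}
\end{equation}

\subsection{Wedge products of binomials}
For linearly independent $u,v\in L$, let
\[
\Pi(u,v)=\{\alpha u+\beta v : 0\le\alpha,\beta\le1\}\subset\mathbb R^n .
\]

\begin{lemma}\label{wedge}
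Assume \eqref{hyp} and let $u,v\in L$.
\begin{enumerate}[\normalfont(i)]
\item If $u,v$ are linearly dependent, then $f_u\wedge f_v=0$ in $\Wedge I$.
\item Suppose that $u,v$ are linearly independent. Let $w,p,q\in L$ be such that $w$, $w+p$, $w+q$ and $w+p+q$ lie in $\Pi(u,v)$, and define $\lambda\in\QQ$ by $p\wedge q=\lambda\,u\wedge v$. Then there is $c\in\NN^n$ such that
\begin{equation}\label{identity}
x^c\,f_p\wedge f_q=\lambda\,f_u\wedge f_v\quad\text{in }\Wedge I .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S'=k[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $I'=IS'$. By (c) and \eqref{hyp}, monomials are nonzerodivisors on $\Wedge I$. The localisation map $\Wedge I\to\Wedge I'$ is therefore injective, and it suffices to prove both statements in $\Wedge I'$. This module is annihilated by $I'$, by the calculation in Lemma \ref{killed}.

For $p\in L$ put $e_p=x^p-1\in I'$, so that $f_p=x^{p^-}e_p$. We have $e_{p+p'}=e_p+e_{p'}+e_pe_{p'}$, and $(e_pe_{p'})\wedge e_q=e_p\cdot(e_{p'}\wedge e_q)=0$. Thus $(p,q)\mapsto e_p\wedge e_q$ is alternating and $\ZZ$-bilinear. As $\QQ\subset k$, it extends to a $\QQ$-linear map
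\[
\Wedge(L\otimes\QQ)\longrightarrow\Wedge I' .
\]
This proves (i). In the situation of (ii) it gives $e_p\wedge e_q=\lambda\,e_u\wedge e_v$.

The coordinatewise minimum of the points of $\Pi(u,v)$ is $-u^--v^-$. The coordinatewise minimum of the four points $w,w+p,w+q,w+p+q$ is $w-p^--q^-$. Since these four points lie in $\Pi(u,v)$, the vector
\[
c=w-p^--q^-+u^-+v^-
\]
belongs to $\NN^n$. Finally $x^w$ acts as the identity on $\Wedge I'$, because $x^w-1\in I'$. Hence
\[
x^c\,f_p\wedge f_q=x^{w+u^-+v^-}e_p\wedge e_q=\lambda\,x^{u^-+v^-}e_u\wedge e_v=\lambda\,f_u\wedge f_v .\qedhere
\]
\end{proof}

\subsection{Pairs of minimal generators}

\begin{proposition}\label{pairs}
Assume \eqref{hyp}, and let $u,v$ be two different members of a minimal Markov basis. Then $u,v$ are linearly independent, and every element of $L\cap(\QQ u+\QQ v)$ is congruent to $0$ or to $\frac12(u+v)$ modulo $\ZZ u+\ZZ v$.
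\end{proposition}
\begin{proof}
Let $u_1,\dots,u_\mu$ be the minimal Markov basis. The vector space
\[
(\Wedge I)\otimes_SS/\mm=\Wedge(I/\mm I)
\]
has basis $f_{u_i}\wedge f_{u_j}$ for $i<j$. Up to sign $f_u\wedge f_v$ is one of these basis vectors, so it is nonzero. By Lemma \ref{wedge}(i), $u$ and $v$ are linearly independent.

Now take $w,p,q$ as in Lemma \ref{wedge}(ii) and reduce \eqref{identity} modulo $\mm$. The left hand side is zero if $c\ne0$, and has integer coordinates by (b) if $c=0$. In both cases, comparing coefficients of $f_u\wedge f_v$ shows that
\begin{equation}\label{integer}
\lambda\in\ZZ .
\end{equation}

Let $z=\alpha u+\beta v\in L$ with $0\le\alpha,\beta<1$. Both $z$ and $u+v-z$ lie in $\Pi(u,v)$. We combine these two points with each diagonal of $\Pi(u,v)$ in turn.

First take $w=0$, $p=z$ and $q=u+v-z$. The four points are $0$, $z$, $u+v-z$ and $u+v$, and
\[
p\wedge q=(\alpha-\beta)\,u\wedge v .
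\]
Since $|\alpha-\beta|<1$, condition \eqref{integer} forces $\alpha=\beta$.

Next take $w=u$, $p=z-u$ and $q=v-z$. The four points are $u$, $z$, $u+v-z$ and $v$, and
\[
p\wedge q=(\alpha+\beta-1)\,u\wedge v .
\]
So $2\alpha$ is an integer. Thus $z=0$ or $z=\frac12(u+v)$, as required.
\end{proof}

\section{Bounds on the number of equations}\label{sec4}

\subsection{Counting modulo three}

\begin{lemma}\label{count}
Assume \eqref{hyp} and let $L$ have rank $r\ge2$. Then a minimal Markov basis has at most $(3^r-1)/2$ elements.
\end{lemma}
\begin{proof}
Let $u,v$ be two different members of the basis. Suppose that $au+bv\in3L$ with $a,b\in\{0,1,2\}$. Then $\frac a3u+\frac b3v\in L$, and Proposition \ref{pairs} gives $a=b=0$. So the images of $u$ and $v$ in $L/3L\cong\mathbb F_3^{\,r}$ are linearly independent. The members of the basis therefore define distinct points of $\PP^{r-1}(\mathbb F_3)$, which has $(3^r-1)/2$ points.
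\end{proof}

\subsection{Codimension four}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $k$ has characteristic zero. Applying Proposition \ref{four} at each prime containing $I_L$, we see that \eqref{hyp} holds. Part (i) is then Proposition \ref{pairs}. Part (ii) is Lemma \ref{count} with $r=4$, since $(3^4-1)/2=40$.

Now let $k$ have positive characteristic. By (a) in \S\ref{markov}, both conclusions depend only on $L$. So it is enough to show that $\QQ[\Gamma]$ is Gorenstein.

Let $K$ be the Koszul complex of $x_1,\dots,x_n$ on $\ZZ[\Gamma]$. Each of its $\Gamma$-graded pieces is a finite complex of finitely generated free abelian groups. The Betti numbers of $k[\Gamma]$ and $\QQ[\Gamma]$ over their polynomial rings are the dimensions of the homology of $K\otimes k$ and $K\otimes\QQ$. By the universal coefficient theorem,
\[
\beta_i(\QQ[\Gamma])\le\beta_i(k[\Gamma])\quad\text{for all }i .
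\]
Thus $\beta_i(\QQ[\Gamma])=0$ for $i>4$, and $\beta_4(\QQ[\Gamma])\le1$. As the codimension is four over every field, $\QQ[\Gamma]$ is Cohen--Macaulay of type one, and hence Gorenstein.
\end{proof}

\subsection{Codimension three}

\begin{proof}[Proof of Theorem \ref{second}]
Proposition \ref{three}, applied at each prime containing $I_L$, shows that \eqref{hyp} holds. Lemma \ref{count} with $r=3$ gives the bound $(3^3-1)/2=13$.
\end{proof}

\section{Examples in codimension four}\label{sec5}

\subsection{A curve needing thirteen equations}\label{thirteen}
We recall the well known example $\Gamma=\langle19,23,29,31,37\rangle$. The ring $k[\Gamma]/(t^{19})$ has a basis of monomials $t^m$, where $m$ runs over the following numbers. In every expression for $m$ as a sum of generators, the number of summands is the one shown on the left.
\[
\begin{array}{c|l}
0 & 0\\
1 & 23,\ 29,\ 31,\ 37\\
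2 & 46,\ 52,\ 54,\ 58,\ 60,\ 62,\ 66,\ 68,\ 74\\
3 & 83,\ 89,\ 91,\ 97\\
4 & 120
\end{array}
\]
This set is preserved by $m\mapsto120-m$, so the socle is spanned by $t^{120}$ and $k[\Gamma]$ is Gorenstein. The Artinian quotient is standard graded with Hilbert function $(1,4,9,4,1)$. Its ideal contains one quadric and needs $20-4-4=12$ further cubics. Hence the constant in Theorem \ref{main}(ii) cannot be lowered below $13$.

\subsection{Binomial ideals which are not lattice ideals}
The proof of Lemma \ref{wedge} used that monomials are nonzerodivisors. Without this property there is no bound, even for Gorenstein ideals generated by binomials and monomials. Consider
\[
B=k[x,y,z,w]/(xw-yz)\cong k[ac,ad,bc,bd].
\]
For $h\ge1$, let $J\subset B$ be the ideal spanned by the monomials which do not divide $(abcd)^h$ in $B$. The socle of $B/J$ is spanned by $(abcd)^h$, so $B/J$ is an Artinian Gorenstein quotient of $k[x,y,z,w]$ of codimension four.

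Every monomial of degree at most $h$ in $x,y,z,w$ divides $(abcd)^h$. On the other hand, $J$ contains the $h+2$ linearly independent monomials
\[
x^iy^{h+1-i}=a^{h+1}c^id^{h+1-i},\qquad 0\le i\le h+1 .
\]
They lie in the lowest degree of $J$, so $B/J$ needs at least $h+2$ equations.

\end{document}
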